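\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsthm,amsmath,amssymb,tikz,hyperref}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\tur}[1]{\mathrm{TUR}_2(#1)}
\newcommand{\simrig}{\leq_R}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}

\begin{document}
\title{On the Radius Hierarchy of Planar Turedos}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A turedo is a Turing machine whose head marks every cell it leaves, never
returns to a marked cell, and reads its surroundings up to a fixed radius.
Nalin and Theyssier compared turedos up to rescaling of space and time. For
their most permissive notion, liberal simulation, they showed that all radii are
equivalent in dimension 3, whereas radius 2 is stronger than radius 1 in the
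plane. We prove that in the plane radius $r+1$ is stronger than radius $r$ for
every $r$. Hence no planar turedo, of any radius, is intrinsically universal. We
also answer their three questions on the simulation of radius 1 in the plane.
Under rigorous simulations no turedo of radius 2 is universal for radius 1, so
their construction of radius 3 cannot be improved, and the impossibility at
radius 1 persists for connected seeds. Under liberal simulations, on the other
hand, a single turedo of radius 1 simulates all turedos of radius 1.
\end{abstract}

\section{Introduction}

Several models of molecular computing describe structures that grow by local
rules and are never erased. In the abstract Tile Assembly Model (aTAM)
\cite{Winfree} growth may occur at many places, while in oritatami systems
\cite{GMSS} it occurs at the tip of a single strand. Turedos were introduced in
\cite{PSST} as an abstraction of this second kind of growth, and were used there
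to program oritatami systems. This paper studies how their power in the plane
depends on how far they can see.

\textbf{Turedos.} At each step, the head of a turedo inspects the cells within
distance $r$, writes a letter on its own cell, and moves to an adjacent blank
cell. Its trail is thus an obstacle that it can never cross, although it can
read through it when $r\geq2$. The integer $r$ is the \emph{radius}.

\textbf{Simulations and universality.} A system is intrinsically universal for a
class if it reproduces every member of the class, with cells replaced by blocks
and steps by a fixed number of steps. The aTAM has such a universal element
\cite{DLPSSW}, but several of its variants do not \cite{MPSTWW,BDPS}, among them
the one in which tiles must diffuse within the plane \cite{HKPS}.

For turedos the question was taken up by Nalin and Theyssier \cite{NT}. In their
\emph{rigorous} simulations the head stays in the blocks of the current and next
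simulated positions. In their \emph{liberal} simulations it may stray into other
blocks. They proved that liberal universality holds in dimension 3, already at
radius 1. In the plane they obtained the following:
\begin{itemize}
\item some turedo of radius 2 has no liberal simulator of radius 1
  \cite[Theorem~3]{NT};
\item no turedo of radius 1 rigorously simulates all turedos of radius 1
  \cite[Theorem~2]{NT}, but some turedo of radius 3 does \cite[Theorem~4]{NT}.
\end{itemize}
The first result leaves room for a universal planar turedo of radius 2 or more.
About the second, they ask whether radius 2 suffices for rigorous simulations,
whether it suffices for liberal ones, and whether the impossibility survives a
restriction to connected seeds \cite[Section~5]{NT}. We know of no later progress
on these problems.

\textbf{Our contributions.} Definitions are recalled in Section~\ref{sec:def}.
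Negative results come in Section~\ref{sec:sep} and the positive one in
Section~\ref{sec:univ}. All of them concern dimension 2.
\begin{enumerate}
\item Under liberal simulations the radius hierarchy is strict at every level,
  and no turedo is intrinsically universal (Theorem~\ref{thm:hier}). This is
  our main result.
\item No turedo of radius 2 rigorously simulates all turedos of radius 1
  (Theorem~\ref{thm:two}).
\item No turedo of radius 1 does so, even on connected seeds of two cells
  (Theorem~\ref{thm:conn}).
\item Some turedo of radius 1 liberally simulates all turedos of radius 1
  (Theorem~\ref{thm:univ}).
\end{enumerate}

The idea of using a path as a barrier to information is from \cite{NT}. Their
barrier is a single path of blank cells, which stops radius 1 only. Ours is made
of $r$ strands of the simulator's own trail, drawn before the information
arrives. The counting that goes with it is in the tradition of crossing sequences
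\cite{Hennie} and window movies \cite{MPSTWW}. Result 4 borrows from
\cite[Theorem~4]{NT} the use of square zigzags to carry a transition table. It
also stores a letter together with precomputed answers to questions about it, as
in the long code \cite{BGS}. Section~\ref{sec:disc} lists what remains open.

\section{Definitions}\label{sec:def}

We follow \cite{NT}, restricted to the plane. Elements of $\Z^2$ are called
cells, $B(r)$ is the $\ell^1$ ball of radius $r$, and $\bot$ is the blank symbol.
Paths are 4-connected.

\begin{definition}[Turedo]
A \emph{turedo} of radius $r$ is a triple $T=(A,Q,\delta)$, with $A\ni\bot$ and
$Q$ finite and
\[\delta:Q\times A^{B(r)}\to Q\times(A\setminus\{\bot\})\times B(1).\]
A \emph{global state} is a triple $(c,z,q)\in A^{\Z^2}\times\Z^2\times Q$. Let
$(q',a,\mu)$ be the value of $\delta$ on $q$ and the pattern of $c$ around $z$.
If $c(z)=c(z+\mu)=\bot$, the global map $F_T$ writes $a$ at $z$, moves the head to
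$z+\mu$ and sets the state to $q'$. Otherwise it changes nothing, and the head is
\emph{blocked}.
\end{definition}

The \emph{domain} of $(c,z,q)$ consists of $z$ and the non-blank cells. A
\emph{seed} is a global state with finite domain. We write $\tur r$ for the set
of planar turedos of radius $r$.

\begin{definition}[Block encoding]
An encoding of $T$ into $U$ cuts the plane into a grid of $b_1\times b_2$ blocks,
indexed by $\Z^2$, and provides two partial onto maps. The map $\alpha$ sends the
content of a block to a letter of $T$, and the blank block to $\bot$. The map
$\beta$ sends the content of a block, a head position in it and a state of $U$ to
a state and a letter of $T$. The decoding $\Gamma$ applies $\beta$ to the block of
the head and $\alpha$ to all others, whenever these are all defined.
\end{definition}

A seed $s'$ of $U$ \emph{represents} a seed $s$ of $T$ if $\Gamma(s')=s$ and the
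blocks meeting the domain of $s'$ are exactly those indexed by the domain of $s$.

\begin{definition}[Simulation]
We write $T\leq U$ (\emph{liberal} simulation) if, for some block encoding and
some $k\geq1$, every seed $s$ of $T$ has a representative $s'$ such that
\[\Gamma\bigl(F_U^{kt}(s')\bigr)=F_T^t(s)\quad\text{for all }t\in\N.\]
We write $T\simrig U$ (\emph{rigorous} simulation) if this holds for every
representative and, in addition, the head of $U$ stays in blocks $z_t$ and
$z_{t+1}$ from time $kt$ to time $k(t+1)$. Here $z_t$ is the position of the head
of $T$ at time $t$.
\end{definition}

Blocked orbits are a delicate point of the rigorous notion: a block in which the
simulator has stopped is formally allowed as a seed in other surroundings, where
it may have to restart. The constructions of \cite{NT} do not discuss this. Our
results hold whether or not such seeds are excluded. The negative ones only
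involve steps in which the simulated head moves, and the positive one is liberal
and covers blocked orbits.

We often use the following standard fact, under the name of \emph{crossing
property}. In a rectangle of cells, a path from the left side to the right side
meets every path from the bottom to the top. More generally, two paths meet if
their endpoints alternate along the border.

\section{Separation Results}\label{sec:sep}

\subsection{Liberal Simulations: the Thick Wall Obstruction}

A liberal simulator has much freedom in how it draws a line, but it has to draw
one. If the simulated head draws $r$ parallel lines, the simulator leaves $r$
disjoint strands, and radius $r$ is too small to see across all of them. It
remains to ensure that the wall contains no useful information when it is built,
and that the simulator cannot later work from between the strands.

\begin{theorem}\label{thm:hier}
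For every $r\geq1$ there is $T\in\tur{r+1}$ such that $T\not\leq U$ for all
$U\in\tur r$. In particular, no planar turedo liberally simulates all planar
turedos.
\end{theorem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=.5,yscale=.2]
\draw[gray,line width=3pt] (2,-1)--(-5,-1)--(-5,22)--(2,22);
\draw[red,line width=4pt] (-5,5)--(-5,11);
\node[left] at (-5.1,8) {$u$};
\draw[very thick] (2,0)--(2,20)--(1,20)--(1,0);
\draw[blue,thick] (1,0)--(-4,0)--(-4,11)--(-3,11)--(-3,5)--(-2,5)--(-2,11)
  --(-1,11)--(-1,5)--(0,5)--(0,21)--(3,21)--(3,15);
\draw[orange,thick,->] (3,15)--(3,5)--(4,5)--(4,11)--(5,11)--(5,5)--(6,5)--(6,11);
\draw[dashed] (-.6,13) rectangle (6.6,17);
\node[right] at (6.6,15) {\small window};
\end{tikzpicture}
\caption{The orbit of $T$ for $r=2$. Phase 1 is black, phase 2 blue and phase 3
orange.}\label{fig:wall}
\end{figure}

\begin{proof}
For $n$ odd and $u\in\{0,1\}^n$, define a seed as follows
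(Figure~\ref{fig:wall}). A \emph{frame} of letters $\#$ fills rows $-1$ and $4n+2$
for $-n\leq x\leq r$, as well as column $-n$ between these rows. The exception is
that rows $n$ to $2n+1$ of column $-n$ hold the \emph{message}
${\vdash}u{\dashv}$. The head is at $(r,0)$ if $r$ is even and at $(r,4n)$ if $r$
is odd. The orbit of $T$ has three phases.
\begin{enumerate}
\item The head builds the \emph{wall}. It fills columns $r,r-1,\dots,1$ between
  rows $0$ and $4n$, in alternating directions, and reaches $(1,0)$ at time $t_1$.
\item It goes west to $(-n+1,0)$ and then north. It copies the message into
  columns $-n+1,\dots,0$ by a zigzag between rows $n$ and $2n+1$. As $n$ is odd,
  column $0$ is traversed upwards. The head continues to $(0,4n+1)$, goes east to
  $(r+1,4n+1)$, and descends, reaching $(r+1,3n)$ at time $t_2$.
\item It keeps descending and copies the message from column $0$ into column
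  $r+1$, through the wall. It then copies it eastwards by a zigzag forever. Let
  $t_3$ be the time at which it enters column $n+1$.
\end{enumerate}
Every turn is signalled by the frame, the wall, an end of the message or a count
up to $r+1$. So one turedo $T$ of radius $r+1$ does this for all $n$ and $u$.

Suppose that $T\leq U$ with $U\in\tur r$ and time factor $k$. For each $u$ fix a
correct run of $U$. Put $D=k+r$, and measure distances between blocks by the
$\ell^\infty$ distance of their indices. Between times $kt$ and $k(t+1)$, the head
of $U$ only visits and reads blocks within distance $D$ of $z_t$. Take $n$ large
compared to $D$. Call \emph{window} the set of blocks within distance $3D$ of
$(r+1,3n)$. The phases of $U$ are delimited by the times $kt_1$, $kt_2$ and $kt_3$.

\begin{claim}\label{cl:wall}
During phase 3, $U$ never sees a cell that lies outside the window and was
written during phase 2.
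\end{claim}

\begin{proof}[Proof of the claim]
Suppose that such a cell $y'$ is within distance $r$ of a head position $y$ of
phase 3. Let $y'$ be written between times $kt$ and $k(t+1)$. Then $z_t$ is within
$2D$ of a position of $T$ in phase 3. So its column is at least $r+1-2D$ and its
row is between $n-2D$ and $3n+2D$. It is not on the descent along column $r+1$,
since $y'$ would then be in the window. Hence $z_t$ is on the zigzag of phase 2 or
on column $0$, and $T$ goes from $(-n+1,n)$ to $z_t$ within rows $n$ to $3n+2D$.

Consider the horizontal band formed by the blocks whose row is between $n/2$ and
$7n/2$. The trail of $U$ contains a path in the band from block $(-n+1,n)$ to
$y'$. It also contains a path in the band from $y$ to a block of column $n+1$.
Join $y'$ to $y$ by a shortest path, which has at most $r-1$ interior cells. We
obtain a path $\pi$ in the band from far west of the wall to far east of it.

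While $T$ fills one column of the wall, $U$ crosses the band between its bottom
and its top, within distance $D$ of that column of blocks. This gives $r$ pairwise
disjoint crossings, all drawn in phase 1. By the crossing property $\pi$ meets each
of them. By self-avoidance it can do so only at the $r-1$ or fewer added cells, a
contradiction.
\end{proof}

To each $u$ associate the following data:
\begin{itemize}
\item the position and state of the head of $U$ at times $0$ and $kt_2$;
\item the initial content of the blocks within distance $D$ of the wall;
\item the content of the window at time $kt_2$.
\end{itemize}
Only a bounded number of blocks of the seed's domain are within distance $D$ of
the wall, and the other blocks there are initially blank. So the number of
possible data is bounded independently of $n$. For large $n$, two words
$u\neq u'$ have the same data.

Their runs then make the same moves and write the same letters in phase 1. We show
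by induction on time that they also do so in phase 3, which they start at the same
position and in the same state. Consider a cell seen by the head. If it was written
in phase 3, or if it lies in the window, it has the same content in both runs.
Otherwise it was written in phase 2 in neither run, by Claim~\ref{cl:wall}. It was
also initially blank, as it is far from the blocks of the seed. Its content is
therefore determined by phase 1, and is again the same.

The blocks $(n,j)$ with $n<j\leq2n$ are blank before phase 3. At time $kt_3$ they
are thus equal in the two runs. Yet they decode to $u$ in one and to $u'$ in the
other, which is a contradiction.
\end{proof}

For even $r$ the seeds above have a connected domain. Universality is therefore
impossible even if only connected seeds have to be simulated.

\subsection{Radius 2 under Rigorous Simulations: One Gap, No Return}

A head of radius 2 that reads a neighbouring block leaves at most one free cell
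between its trail and that block. It can later pass through this gap, but it cannot
come back. We deduce that a single cell on the border of a block must decide any
given property of the encoded letter, and then that the head cannot always write
this cell in time.

\begin{theorem}\label{thm:two}
For every $U\in\tur2$ there is $T\in\tur1$ such that $T\not\simrig U$.
\end{theorem}

\begin{proof}
Let $m$ be the size of the alphabet of $U$, and put $c=2m+2$ and $M=m^2c$. The set
$\Sigma$ of non-blank letters of $T$ has more than $\max(m^8,12(M+1))$ elements.
The states of $T$ are the following, and unspecified transitions are arbitrary.
\begin{itemize}
\item $\mathsf{read}(d,f)$, for a direction $d$ and a map $f$ from $\Sigma$ to the
  three other directions: copy the letter $a$ of the neighbour in direction $d$ and
  move in direction $f(a)$.
\item $\mathsf{test}(\ell_0,\ell_1)$, for $\ell_0,\ell_1\in\Sigma$: look east, north
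  and west. If exactly one of these neighbours is blank, write $\ell_0$ and move
  there. If none is, write $\ell_1$ and move south.
\item $\mathsf{move}(d,q)$, for a state $q$ of the previous kinds: write any letter,
  move in direction $d$ and take state $q$.
\end{itemize}
Suppose that $T\simrig U$ with time factor $k$. A \emph{code} of $a\in\Sigma$ is a
block content that $\alpha$ maps to $a$. On each side of a block, the \emph{rim} is
the outermost line of cells and the \emph{strip} consists of the two outermost
lines.

For $q=\mathsf{read}(\mathrm{north},f)$ or $q=\mathsf{test}(\ell_0,\ell_1)$,
simulate one step from a lone head in state $\mathsf{move}(\mathrm{north},q)$. This
yields a head block $R$, fixed from now on for each $q$, that decodes to
$(q,\bot)$. The trail of $U$ since it last entered $R$ is a path in $R$ from the
south rim to the head. We call it the \emph{stem}.

An \emph{experiment} places codes in some blocks adjacent to $R$, leaves all other
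blocks blank, and runs $U$ for $k$ steps. This start represents a seed of $T$, which
will always move, in a direction called the \emph{exit}. So the head of $U$ stays in
the \emph{arena}, the rectangle formed by $R$ and the exit block, and ends in the
exit block. At that time $R$ holds a code of the letter written by $T$, the
\emph{output}. The \emph{track} is the stem followed by the trajectory of the head.
It is a self-avoiding path that starts on the south rim. Rims and strips are those
of $R$ unless stated otherwise.

Two remarks are used repeatedly. First, from inside $R$ the head sees an adjacent
block only when it is in the corresponding strip. From the inner line of the strip
it sees just one cell of that block, which lies on the facing rim. Second, two
experiments with different exits cannot leave $R$ while they still behave
identically.

We prove the next three claims for one side. Rotating the experiments gives them for
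all four.

\begin{claim}\label{cl:strip}
Two codes with the same strip on a given side encode the same letter.
\end{claim}

\begin{proof}[Proof of the claim]
Put either code north of $R$, and use $\mathsf{read}(\mathrm{north},f)$ with $f$
constantly south. Only the south strip of the code is visible from the arena, so the
two outputs are equal.
\end{proof}

Since $|\Sigma|>m^8$, it follows that $b_1,b_2\geq5$.

\begin{claim}\label{cl:rim}
At most $c$ letters have a code with a given rim on a given side.
\end{claim}

\begin{proof}[Proof of the claim]
Suppose that $2m+3$ letters have codes with the same south rim. Let $f$ send $m+1$ of
them east, $m+1$ west and one south. Put each code north of $R$ and use
$\mathsf{read}(\mathrm{north},f)$. These experiments agree, and stay in $R$, until the
head is on the north rim. Let $p$ be the first cell of the track on that rim, and
$\pi$ the part of the track before $p$. Then $p$, $\pi$ and the letters on $\pi$ are
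common to all the experiments, and $\pi$ ends just below $p$.

Some experiment with exit east visits the west strip after $p$. Otherwise the $m+1$
outputs would have west strips differing only at $p$, and two of them would contradict
Claim~\ref{cl:strip}. After this visit the track reaches the east rim, avoiding the
south--north crossing $\pi\cup\{p\}$. If $\pi\cup\{p\}$ missed the west rim, adding at
most one cell would give a west--east crossing disjoint from it. So it meets the west
rim, and then so does $\pi$.

In the same way $\pi$ meets the east rim, so it contains a west--east crossing of $R$.
But in the experiment with exit south, the track goes from $p$ to the south rim while
avoiding $\pi$. This is impossible.
\end{proof}

\begin{claim}\label{cl:cell}
Fix a side, and colour $\Sigma$ with two colours, both used. There are a cell $x$ of the
rim on that side and a set $Z$ of at most $M$ letters with this property: codes of
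differently coloured letters outside $Z$ always differ at $x$.
\end{claim}

\begin{proof}[Proof of the claim]
Take the south side, and view the colouring as a map
$f:\Sigma\to\{\mathrm{east},\mathrm{west}\}$. Consider the experiments with state
$\mathsf{read}(\mathrm{north},f)$ and an arbitrary code to the north. They agree, and stay
in $R$, until the head is in the north strip. Let $p$ be the first cell of the track in
that strip, and $\pi$ the track up to and including $p$. Let $g$ be the cell above $p$,
and $x$ the cell above $g$. The letter written at $p$ and the next cell $p'$ of the track
depend only on the symbol $v$ found at $x$.

Fix a symbol $v$ that occurs at $x$ in some code. The cell below $p$ belongs to $\pi$. Up
to exchanging east and west, we may thus assume that $p'$ is either $g$ or the east
neighbour of $p$. Consider an experiment with symbol $v$ and exit east, and suppose that
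after $p$ it visits a cell $w\neq g$ of the west rim. To reach the east block from $w$ it
must meet the crossing $\pi\cup\{g\}$, so it visits $g$ after $w$. Then $p'$ is the east
neighbour of $p$. Follow the row of $p$ from the east end of the arena to $p'$, and then
the track from $p'$ to $w$. This crosses the arena and avoids $\pi\cup\{g\}$, a
contradiction.

Hence the outputs of the experiments with symbol $v$ and exit east have west rims that
differ at most at $g$. By Claim~\ref{cl:rim} they encode at most $mc$ letters, which we
put in $Z$. All other letters having a code with $v$ at $x$ have the colour west. Doing
this for every $v$ gives $|Z|\leq m^2c$.
\end{proof}

\begin{claim}\label{cl:late}
For all $\ell_0,\ell_1\in\Sigma$ there are a side $G$ and codes $B_0,B_1$ of
$\ell_0,\ell_1$ such that every cell of the rim $G$ is either blank in $B_0$ or equal in
$B_0$ and $B_1$.
\end{claim}

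\begin{proof}[Proof of the claim]
Use the state $\mathsf{test}(\ell_0,\ell_1)$. Let $\mathcal E$ be an experiment with codes
to the east, north and west. For each of these three sides $L$, let $\mathcal E_L$ be
obtained by emptying the block on side $L$. Since $\mathcal E$ and $\mathcal E_L$ have
different exits, the track of $\mathcal E$ reaches the strip $L$ before it leaves $R$.

Now let $L$ be the side whose strip is reached last. Let $p$ be the first cell of the track
in that strip, and $P$ the part of the track before $p$. The first cell $s$ of the track
lies in at most one of the three strips, and each move enters at most one new strip. So $P$
meets the two other strips. Moreover $p$, $P$ and the letters on $P$ are the same in
$\mathcal E$ and $\mathcal E_L$. Let $G$ be the side opposite to $L$. It suffices to show
that the track of $\mathcal E_L$ does not visit the rim $G$ after $p$. We can then take for
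$B_0$ and $B_1$ the outputs of $\mathcal E_L$ and $\mathcal E$.

Suppose that it visits a cell $w$ of that rim. We choose a side $K$ perpendicular to $L$. If
$L$ is east or west, $K$ is north. If $L$ is north, then $s$ and $w$ are distinct cells of
the south rim, and $K$ is the direction from $s$ to $w$. Let $\pi$ be the shortest initial
part of $P$ that meets the strip $K$. It ends on the inner line of that strip, next to a cell
$g$ of the rim $K$.

The path $\pi\cup\{g\}$ avoids the strip $L$. Along the border of the arena of
$\mathcal E_L$, its endpoints $s$ and $g$ separate $w$ from the far side of the exit block,
with possibly $w=g$. Both $p$ and the final head position are joined to this far side by
straight segments that avoid $\pi\cup\{g\}$. By the crossing property, the track therefore
contains $g$ both between $p$ and $w$ and between $w$ and its end. So $g=w$, and this cell is
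a corner of the arena. One of its two neighbours in the arena is in $\pi$, so the track cannot
both enter and leave it.
\end{proof}

To conclude, form $6(M+1)$ disjoint pairs $(\ell_0,\ell_1)$ of letters. Claim~\ref{cl:late}
assigns one of three sides to each pair, so $2(M+1)$ pairs get the same side $G$. In $M+1$ of
them colour $\ell_0$ red and $\ell_1$ blue, and do the opposite in the other $M+1$. Colour the
remaining letters arbitrarily, and take $x$ and $Z$ from Claim~\ref{cl:cell}.

Each of the two groups contains a pair disjoint from $Z$. For such a pair $B_0$ and $B_1$ differ
at $x$, so $B_0$ is blank at $x$. We have found a red letter and a blue letter outside $Z$ that
both have a code with $\bot$ at $x$. This contradicts Claim~\ref{cl:cell}.
\end{proof}

\subsection{Radius 1 and Connected Seeds: Two Cells Suffice}

The proof of \cite[Theorem~2]{NT} relies on many isolated letters in the seed. At radius 1 there
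is no gap at all, and an obstruction already appears when the head looks for its only neighbour.

\begin{theorem}\label{thm:conn}
For every $U\in\tur1$ there is $T\in\tur1$ that $U$ does not rigorously simulate, even if only
seeds whose domain consists of two adjacent cells are considered.
\end{theorem}

\begin{proof}
Let $T$ have one state and more letters than $U$. When exactly one neighbour is non-blank, $T$
copies its letter and moves in the opposite direction. Suppose that $U$ simulates this step with
time factor $k$. Since $\alpha$ is onto, blocks have more than one cell.

Fix a head block $R$ that encodes the head of $T$ on a blank cell, and run $U$ from $R$ alone. For
each side $L$, let $\tau_L$ be the first time at which the head is adjacent to the block on side
$L$. If a code is placed in that block, the run is unchanged up to time $\tau_L$. We have
$\tau_L<k$, since otherwise $U$ would write the same in $R$ for two different letters. Also, up to
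time $\tau_L$ the head stays in $R$ and the block opposite to $L$.

Say that $\tau_{\mathrm{north}}$ is the largest of the four times. It is positive, because $R$ is
not a single cell. Up to time $\tau_{\mathrm{east}}$ the head obeys the constraints coming from both
east and north, so it stays in $R$. The same holds up to time $\tau_{\mathrm{west}}$. A move inside
$R$ cannot create a first contact with two perpendicular sides, so these two times are smaller than
$\tau_{\mathrm{north}}$. Thus the head has drawn a west--east crossing of $R$ before it reaches the
north rim. With a code to the north, it must then go from that rim to the south block, which the
crossing property forbids.
\end{proof}

\section{Universality Result}\label{sec:univ}

We now build a turedo of radius 1 that is liberally universal for radius 1. The construction has two
levels. The first shows that a fixed turedo can follow a restricted kind of machine with arbitrarily
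many states. The second simulates any turedo of radius 1 by such a machine.

\subsection{Walkers: Many States, Few Letters}

A \emph{walker} has a finite set of states. Each state $s$ has a letter
$\lambda(s)\in\{0,1,\mathtt L,\mathtt R,\mathtt F\}$ and one of three types. The walker marks its
cell with $\lambda(s)$, and then acts according to the type.
\begin{itemize}
\item \emph{Straight}: it moves ahead, and the next state depends only on $s$.
\item \emph{Turning}: it looks at the cell ahead. From $s$ and the symbol seen, it chooses the next
  state and moves left or right.
\item \emph{Halting}: it stops.
\end{itemize}
A run starts from finitely many marked cells, each tagged with a state. One of them is a straight cell
that the walker has just left. We only consider runs that never step on a marked cell.

\begin{lemma}\label{lem:walker}
There is $U\in\tur1$ that follows the runs of any walker $W$ in the following sense. Cells become
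$m\times m$ tiles, where $m$ depends only on $W$, and the seed of $U$ occupies only the tiles of the
initially marked cells and of the walker. The head of $U$ visits the tiles in the order of the run. It
spends $m^2$ steps in a straight tile and $m^2-2m+6$ steps in a turning tile, and it is blocked within
$m^2$ steps in a halting tile. The state of $W$ on a cell can be read from the finished tile.
\end{lemma}

\begin{proof}
Let $m=3n$ with $n$ odd and large, and put $h=(m-1)/2$. The \emph{word} of a state $s$ has length $n$.
It gives the type, letter and turning rule of $s$, then the name of $s$ and the transition table of $W$,
and is completed with a filler. Its first, middle and last symbols carry distinct marks.

The head enters each tile at a corner. It keeps in its state, and records in each cell, the orientation
of a coordinate system in which this corner is $(0,0)$ and the previous tile lies under row $0$. We
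maintain the following invariant. The side of the previous tile under row $0$ has marked ends and holds
the word of the previous state in its middle third, in either direction. The head remembers the result of
the previous look, if there was one.

The head sweeps even rows rightwards and odd rows leftwards. It marks the ends of each row so as to know
where to turn in the next. A sweep can apply any fixed finite transducer to the row below, and by default
it copies that row. Two sweeps suffice for one step of a one-tape Turing machine. In the middle third of
rows $1$ to $n-2$, the head runs a fixed machine that replaces the word by that of the new state $s$. The
time and space needed do not depend on $n$, so this fits if $n$ is large.

Meanwhile a pointer follows the diagonal. In each even row $y$, the head moves the pointer from column $y$
to column $y+2$. It memorizes the symbols in columns $y+1$ and $y+2$, and writes them, on a separate
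track, at both ends of rows $y+1$ and $y+2$ respectively. The two lateral sides thus receive the word of
$s$ in their middle thirds. The position of the pointer relative to the marks also tells the head when it
reaches rows $n-1$, $h$ and $m-4$. In row $n-1$ it reads the type, letter and turning rule of $s$. It later
writes $\lambda(s)$ at the midpoints $(0,h)$, $(m-1,h)$ and $(h,m-1)$, and it marks the corners that it
visits. The tile ends in one of three ways.

If $s$ is halting, the head finishes row $n-1$ and tries to step back. If $s$ is straight, it sweeps all
$m$ rows and steps up from $(m-1,m-1)$.

If $s$ is turning, it sweeps rows $0$ to $m-4$, follows row $m-3$ from column $0$ to column $h$, and climbs
to $(h,m-1)$. There it sees the midpoint of a side of the tile ahead. This cell is blank if that tile is
unmarked, and shows its letter otherwise, since the side in question is not the one through which that tile
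was entered. The head then goes to the appropriate top corner and leaves sideways.
\begin{itemize}
\item To reach $(m-1,m-1)$, it steps to column $h+1$, descends to row $m-3$, follows this row to its end and
  climbs. This takes $h+4$ cells.
\item To reach $(0,m-1)$, it steps to column $h-1$, descends to row $m-2$, follows this row to its end and
  climbs. This takes $h+2$ cells, and we add two more by a detour through the top row.
\end{itemize}
In both cases the row underneath shows where to stop. The total is $m(m-3)+(h+1)+2+(h+4)=m^2-2m+6$ cells.
The invariant holds for the next tile.

An initially marked cell is represented by a tile that records its tag and shows its letter at all four
midpoints. The cell just left by the walker is represented by a finished straight tile.
\end{proof}

\subsection{Radius 1 under Liberal Simulations: the Backyard Trick}

The difficult situation is a head with a letter in front of it and blank cells on both sides. If this letter
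belongs to the seed, or if the front cell turns out to be blank, we let the simulator walk around the place
where it looked. If the letter belongs to the trail, the first contact closes a cycle and forces the simulator
to choose a side at once. We then arrange for that first contact to give the right choice. The other side needs
no information, because it will never be visited.

\begin{theorem}\label{thm:univ}
There is $U\in\tur1$ such that $T\leq U$ for all $T\in\tur1$.
\end{theorem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.42]
\foreach \a in {0,90,180,270}{
\begin{scope}[rotate=\a]
\fill[gray!25] (5,-5) rectangle (6,-1);
\fill[gray!12] (6,1) rectangle (7,5);
\draw[gray,line width=2.5pt] (5.9,-4)--(5.9,-2);
\draw[gray,line width=2.5pt] (6.15,2)--(6.15,4);
\end{scope}}
\draw (-6,-6) rectangle (6,6);
\draw[dashed] (-1,-1) rectangle (1,1);
\draw[blue,thick] (0,-6.8)--(0,2)--(5.9,2)--(5.9,4)--(-2,4)--(-2,-4)--(-5.9,-4)
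  --(-5.9,-2)--(-3,-2)--(-3,5.9)--(-2,5.9);
\draw[red,thick,->] (-2,5.9)--(-1.4,5.9)--(-1.4,5.6)--(5.6,5.6)--(5.6,4.6)
  --(6.6,4.6)--(6.6,1.4)--(5.6,1.4)--(5.6,-5)--(5.9,-5)--(5.9,1.1)--(6.9,1.1)
  --(6.9,4.9)--(5.9,4.9)--(5.9,5.9)--(-1.1,5.9)--(-1.1,6.9)--(-4.9,6.9)
  --(-4.9,5.9)--(-5.9,5.9)--(-5.9,0)--(-7,0);
\end{tikzpicture}
\caption{A block entered from the south and left to the west, with three empty
neighbours. Yards are shaded and boards are thick. The reading route is blue and
the leaving route is red.}\label{fig:block}
\end{figure}

\begin{proof}
We take $U$ from Lemma~\ref{lem:walker} and build a walker for a given $T$. At any time, call a cell of $T$
\emph{seeded} if it is in the domain of the seed, \emph{old} if it is not seeded and has been visited, and
\emph{empty} otherwise. The same words apply to the corresponding blocks.

\emph{Blocks.} A block has $K\times K$ walker cells, with $K=12u+1$ and $u$ large. We measure coordinates from
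its central cell in units of $u$ cells, so the block is $[-6,6]^2$. Its east side has a \emph{gate} $(6,0)$, a
\emph{board} $\{6\}\times[-4,-2]$ and a \emph{yard} $[5,6]\times[-5,-1]$. The other sides are obtained by
rotation (Figure~\ref{fig:block}). The two boards along a common side of two blocks are thus on different halves
of that side.

A board announces the letter $a$ of its block to a reader in the adjacent block. It has a binary name of $a$ near
each end. Between them it has one \emph{hint} for each possible context of a reader facing it. A context consists
of a state of $T$ and the symbols behind the reader, on its left and on its right. The hint is $\mathtt L$ if $T$,
in this context and with $a$ in front, would move left, and $\mathtt R$ otherwise. In seeded blocks all hints are
$\mathtt F$ instead. The meaningful cells of a board are four cells apart. A walker running along the side can then
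read any of them by stepping inwards, advancing, and coming back to the side at a right angle.

A \emph{cycle} takes the walker from the centre of block $z_t$ to the centre of block $z_{t+1}$. We first describe
it for $t\geq1$. Rotate the picture so that the block was entered through its south gate. The walker remembers the
state of $T$ and the letter just written to the south.

\emph{Reading route.} The walker has come up from $(0,-6)$ to $(0,-1)$. It crosses the central square $[-1,1]^2$,
in a way fixed below, and leaves it at $(0,1)$. It then follows the polygonal line
\begin{gather*}
(0,1),\ (0,2),\ (6,2),\ (6,4),\ (-2,4),\ (-2,-4),\\
(-6,-4),\ (-6,-2),\ (-3,-2),\ (-3,5).
\end{gather*}
On the way it reads the facing boards of the east and west neighbours, a blank board meaning $\bot$. It now knows
its context. It moves horizontally to the column of the matching hint on the north neighbour's board, goes up to
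the north side, and looks. It turns left on $\mathtt L$ and right on anything else. It reads the name on that side,
and arrives at $(-4,6)$ or $(-2,6)$. It now knows the transition of $T$, and whether the north neighbour is old,
seeded or empty. If the head of $T$ does not move, the walker halts here.

\emph{Leaving route.} Define a region $\Omega$ from the current block by three changes:
\begin{itemize}
\item remove each of its yards that faces a non-empty neighbour;
\item add the facing yard of the east neighbour if that neighbour is empty;
\item add the facing yard of the north neighbour unless that neighbour is old.
\end{itemize}
The \emph{outer} and \emph{inner lanes} consist of the cells of $\Omega$ at $\ell^\infty$ distance one and two cells
from its complement. Whenever the walker runs along one of its own boards on the outer lane, it writes that board.
There are two cases.

If the north neighbour is old, $T$ moves left or right, as the hint said. The walker is already on the outer lane.
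It continues along it in the same direction as far as the exit gate.

Otherwise the walker is at $(-2,6)$. Let $I$ be the counterclockwise stretch of the lanes that ends at the west gate
and starts at $(6,-5)$ if the east neighbour is empty, and at $(6,5)$ if not. This stretch is disjoint from the
reading route. Indeed, it passes behind the north neighbour's board, it passes behind the east neighbour's board or
starts after it, and it ends before the west neighbour's board. The walker goes straight on until it meets the inner
lane. This happens near $(-1,6)$, between the north gate and the west gate.
\begin{itemize}
\item To exit west, it follows the inner lane clockwise to the start of $I$, and then the outer lane to the west gate.
\item To exit north or east, it follows the inner lane counterclockwise to the end of $I$, and the outer lane back until
  just before the exit gate. It then takes the inner lane on to the start of $I$, and the outer lane to the exit gate.
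\end{itemize}
Both routes are self-avoiding and cover the whole outer lane of $I$. So they write every board that faces an empty
neighbour. In all cases the walker then steps through the gate and proceeds to the centre of the next block.

\emph{Seeds.} Each seeded block other than $z_0$ gets its four boards and a marked central cell. Suppose that $T$ moves
at its first step. Then block $z_0$ gets the four boards of the letter that this step writes. The walker starts just after
the central cell, in a state that knows this first transition, and its first cycle goes to the exit gate without entering
a yard. If $T$ does not move at its first step, the walker starts at the same place in a halting state.

\emph{Correctness.} Outside its yards, a block is used only when the walker arrives in it and during its own cycle. A yard
is used by its own block only when the facing block is empty, and by the facing block only when its own block is empty or
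seeded. Since $z_0$ uses no yard, at most one of these two uses occurs. The lanes through a neighbour's yard avoid its
board. Hence the walker never steps on a marked cell.

We check by induction that the boards read from $z_t$ are right. This is clear for seeded neighbours. The board of an empty
neighbour is still blank. Let $y$ be an old neighbour other than $z_{t-1}$. When $y$ was visited, $z_t$ was empty and was not
the exit. So the board was written, unless the cell in front of $y$ was old at that time. But in that case the trail of $T$
from the front cell to $y$, closed by the edge between them, is a simple cycle of marked cells passing straight through $y$.
It separates the left neighbour of $y$ from the right one. The head of $T$ moved to one of them and $z_t$ is the other, which
is impossible.

\emph{Timing.} In the central square we fix, for each of the four entry directions, a path that passes straight through the
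central cell heading north in the unrotated plane. Before the centre, this path has a corner and a straight stretch, each next
to its own free square of side $\varepsilon u$, for a fixed $\varepsilon>0$.

Every complete cycle has an even number of turning cells, bounded independently of $u$. Its length is $O(u)$ and has the parity
of $K$. Replacing the corner by a staircase adds any bounded even number of turns without changing the length. Inserting $J$
rectangular bumps in the straight stretch adds $4J$ turns, and any even number of cells between $2J$ and
$2J\lfloor\varepsilon u\rfloor$. When it reaches these places, the walker knows which route it has taken. Choose $J$ large and
then $u$ large. We can then give all complete cycles the same numbers $N_1$ of straight cells and $N_2$ of turning cells, both
larger than in any cycle that halts.

There are finitely many routes, so all this defines a walker. By Lemma~\ref{lem:walker}, $U$ performs each complete cycle in
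exactly
\[k=N_1m^2+N_2(m^2-2m+6)\]
steps, and is blocked within $k$ steps in a cycle that halts.

\emph{Decoding.} We attach labels to some states of the walker, and these can be read from the tiles. The state used to leave a
block through its exit gate is labelled with the letter written by $T$. The central cell of a seeded block other than $z_0$ is
labelled with its letter. Let $\alpha$ return this label, or $\bot$ if the block has none.

The central cell of $z_t$ is labelled with the pair formed by the state of $T$ and the symbol under its head at time $t$. A
halting state is labelled with this pair at time $t+1$, after which the orbit of $T$ is constant. Let $\beta$ return the label of
the halting tile if the block has one, and that of the central tile otherwise.

Both maps are onto, and our seed represents the seed of $T$ with blocks of side $Km$. At time $kt$, either $U$ has just finished
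the central tile of block $z_t$, or it is blocked in that block. In both cases its global state decodes to that of $T$ at time
$t$.
\end{proof}

\section{Discussion}\label{sec:disc}

For liberal simulations, the plane and space now stand at opposite extremes: the radius hierarchy collapses to its first level in
dimension 3 \cite{NT} and is strict everywhere in dimension 2. The first planar level has a universal element. We do not know
whether the same is true of $\tur r$ for $r\geq2$. More generally, what is the least radius, if there is one, of a turedo that
liberally simulates all of $\tur r$?

Theorems~\ref{thm:two} and~\ref{thm:conn} both use the requirement that a rigorous simulator succeed from every representative of a
seed. The second needs only that the head block be independent of its neighbours. The first goes further, and rearranges blocks
produced by the simulator into new seeds. Our proof therefore does not decide whether radius 2 would suffice if seeds were always
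encoded by one fixed substitution. Conversely, the simulator of Theorem~\ref{thm:univ} enters blocks that encode blank cells, and
its seed contains the result of the first transition. It would be interesting to know whether either feature can be removed.

Finally, the turedo of Theorem~\ref{thm:hier} reads through a wall, which an oritatami system cannot do. Whether the delay hierarchy
of oritatami systems is strict, a problem raised in \cite{NT}, seems to call for a different obstruction.

\end{document}
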